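# An energy proof of the boundary gradient estimate for linear laminates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Xiong proved a gradient estimate in a boundary cone for parabolic systems whose coefficients are merely measurable in one direction. Their proof uses boundary $L_p$ theory and the interior regularity theory of laminates. We give a short proof that uses neither. A logarithmic cutoff and Hardy's inequality remove the curved boundary, and one iteration handles both boundary and interior points.

## 1. Introduction

Write $z=(t,x)$, $x=(x',x^d)\in\mathbb R^d$ and $z'=(t,x')$. Fix $\delta\in(0,1)$. Let $\Omega$ be a $C^{1,\delta}$ domain with $0\in\partial\Omega$ and inner normal $e_d$ at $0$. Put

$$
\mathcal D_r=(-r^2,0)\times(\Omega\cap B_r),\qquad
\mathcal V_r=(-r^2,0)\times\{x\in B_r:\ x^d>|x'|\}.
$$

We consider $\mathbb R^n$-valued weak solutions of

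$$
-u_t+D_\alpha(A^{\alpha\beta}D_\beta u)+D_\alpha(B^\alpha u)+\hat B^\alpha D_\alpha u+Cu=\operatorname{div}g+f. \tag{1}
$$

The coefficients are measurable $n\times n$ matrices bounded by $K$, and

$$
A^{\alpha\beta}\xi_\beta\cdot\xi_\alpha\ge\nu|\xi|^2\quad\text{for }\xi\in(\mathbb R^n)^d,\qquad |A^{\alpha\beta}|\le\nu^{-1}. \tag{2}
$$

For $0<\sigma\le1$, the seminorm $[\psi]_{\sigma/2,\sigma}$ is the supremum of
$$|\psi(t,x)-\psi(s,y)|\big/\big(|t-s|^{\sigma/2}+|x-y|^\sigma\big).$$
The partial seminorm $[\psi]_{z',\sigma/2,\sigma}$ is the same supremum over pairs with $x^d=y^d$. Adding the supremum norm $|\psi|_0$ gives the norms $|\psi|_{\sigma/2,\sigma}$ and $|\psi|_{z',\sigma/2,\sigma}$.

**Theorem** (Dong–Xiong [DX, Theorem 2.1]). *Let $A,B,g\in C^{\delta/2,\delta}_{z'}(\mathcal D_1)$ and $f\in L_\infty(\mathcal D_1)$. Let $u$ be a weak solution of (1) in $\mathcal D_1$ that vanishes on $(-1,0)\times(\partial\Omega\cap B_1)$, and put*
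$$U=A^{d\beta}D_\beta u+B^du-g_d.$$
*There is $\varepsilon=\varepsilon(\Omega)>0$ such that $\mathcal V_\varepsilon\subset\mathcal D_1$ and*

$$
|u|_{1/2,1;\mathcal V_\varepsilon}+|D_{x'}u|_{\delta/2,\delta;\mathcal V_\varepsilon}+|U|_{\delta/2,\delta;\mathcal V_\varepsilon}
\le N\big(|g|_{z',\delta/2,\delta;\mathcal D_1}+|f|_{0;\mathcal D_1}+\|u\|_{L_2(\mathcal D_1)}\big),
$$

*where $N=N(d,n,\delta,\nu,K,\Omega,[A]_{z',\delta/2,\delta},[B]_{z',\delta/2,\delta})$.*

This is the main theorem of [DX]. Its elliptic version is the time-independent case. The separate Hölder estimate at other boundary points, [DX, Theorem 2.2], is not considered here.

### Previous results

Chipot, Kinderlehrer and Vergara-Caffarelli [CKV] proved interior Lipschitz estimates for elliptic laminates. Dong [D] proved the interior analogue of the theorem, using Campanato's method and $L_p$ theory for partially VMO coefficients. Related estimates for composite media are in [LN, DXu, KS]. For a flat boundary, Dong and Jeon [DJ] allow degenerate weights and partially Dini mean oscillation. Their proof uses weak type $(1,1)$ estimates.

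A curved boundary is harder, because flattening it destroys the regularity of the coefficients in $x'$. The only proof of the theorem that I know is the one in [DX]. Following Dong and Kim [DK1], it cuts off $u$ in a thin strip containing the boundary. It controls the energy in the strip by boundary $L_p$ estimates with large $p$, and then invokes the interior estimates of [D].

As printed in the arXiv version, that argument bounds the squared oscillation integrals by $Nr^{d+2+\delta/2}$. This corresponds to the Hölder exponent $\delta/4$. The radius it produces also depends on $n$ and $\nu$.

### What is new

We prove the theorem as stated, with exponent $\delta$ and with $\varepsilon$ depending only on $\Omega$. There are three simplifications.

1. **A logarithmic cutoff replaces the $L_p$ theory.** If the boundary has relative height $h$, Hardy's inequality removes it at a relative cost $O(1/\log(1/h))$ in the energy norm (Lemma 2). Not even a reverse Hölder inequality is needed.
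2. **We subtract before we cut off.** The subtracted function vanishes on the curved boundary. The cost of the cutoff then multiplies the excess (the mean oscillation being iterated) rather than the whole gradient. So logarithmic smallness suffices, and no exponent is lost (Lemma 3).
3. **One iteration gives all the estimates.** It controls the size and the oscillation of $(u,D_{x'}u,U)$ together, at boundary and interior points (Lemma 4). It needs no preliminary regularity of $u$ and no smoothing of the coefficients.

The remaining ideas are known. The scheme is Campanato's [C]. The pair $(D_{x'}u,U)$ and the one-dimensional profiles come from [D, DX], and the use of a cutoff with Hardy's inequality comes from [DK1]. Logarithmic cutoffs are classical in capacity arguments. Treating a curved boundary as a perturbation of a flat one is familiar from pointwise regularity theory; see for example [LZ]. Lemma 1 is the tangential differentiation argument of [CKV, LN, DK2], and we include its proof.

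## 2. Notation and standard facts

### Boxes

There are $R=R(\Omega)\in(0,1/(4d)]$, $\mu=\mu(\Omega,\delta)>0$ and a $C^1$ function $\phi$ such that $\Omega$ coincides with $\{x^d>\phi(x')\}$ in $(-R,R)^d$ and, for $0<r\le R$,

$$
|\phi|\le r\,h(r),\quad |D\phi|\le h(r)\quad\text{on }(-r,r)^{d-1},\qquad h(r):=\min\{\mu r^\delta,\tfrac14\}. \tag{3}
$$

Set
$$Q_r(z_0)=(t_0-r^2,t_0)\times\big(x_0+(-r,r)^d\big),\qquad S_r(z_0)=Q_r(z_0)\cap(\mathbb R\times\Omega),$$
and $Q_r=Q_r(0)$. A *box* $S_r$ is a set of one of two kinds:

- an *interior box* $S_r(z_0)=Q_r(z_0)\subset\mathcal D_{1/2}$;
- a *boundary box* $S_r(t_0,0)$, where $r\le R$ and $-R^2<t_0\le0$.

Every box lies in $\mathcal D_{1/2}$ and has measure at least $\frac38|Q_r|$. Decreasing $r$ gives a box of the same kind. We write
$$\|\psi\|_r=\Big(\frac1{|S_r|}\int_{S_r}|\psi|^2\Big)^{1/2}.$$
With $m=(d+2)/2$, every box satisfies

$$
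\|\psi\|_{\theta r}\le2\theta^{-m}\|\psi\|_r\qquad(0<\theta\le1). \tag{4}
$$

In an interior box, all constants $c\in\mathbb R^n$ and $p\in(\mathbb R^n)^d$ are called *admissible*. In a boundary box, the admissible constants are $c=0$ and $p=(0,\dots,0,p_d)$.

### Standard facts

Let $a$ satisfy (2), and write $(a\xi)_\alpha=a^{\alpha\beta}\xi_\beta$. Equations hold in the sense of distributions. Solutions, their spatial gradients and the data are in $L_2$. Boundary values are traces for almost every $t$.

Besides Sobolev embedding, we use the following four facts.

**Hardy's inequality.** If $\psi\in H^1(0,L)$ and $\psi(0)=0$, then $\|\psi(s)/s\|_{L_2}\le2\|\psi'\|_{L_2}$.

**Solvability** [LM, Chapter 3]. Let $I\times\omega$ be a bounded cylinder. Let $\Lambda$ be a linear functional on $L_2(I;H^1_0(\omega))$ with $|\langle\Lambda,\psi\rangle|\le E\|D\psi\|_{L_2}$. Then $y_t-\operatorname{div}(aDy)=\Lambda$ has a solution $y\in L_2(I;H_0^1(\omega))$ with zero initial value, and $\|Dy\|_{L_2}\le E/\nu$.

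**Caccioppoli's inequality.** Let $v_t=\operatorname{div}(aDv+G)+F$ in $I\times\omega$. Let $\zeta$ be Lipschitz and vanish near the initial time, with $\zeta v\in L_2(I;H^1_0(\omega))$. Testing with $\zeta^2v$ gives

$$
\int\zeta^2|Dv|^2\le N\int\Big[\big(|D\zeta|^2+|\zeta\zeta_t|\big)|v|^2+\zeta^2\big(|G|^2+|F||v|\big)\Big]. \tag{5}
$$

**Poincaré's inequality.** Let $v_t=\operatorname{div}J+F$ in a box, with $v=0$ on $\partial\Omega$ in the boundary case. Then, for some admissible $c$,

$$
\|v-c\|_r\le Nr\big(\|Dv\|_r+\|J\|_r+r\|F\|_r\big). \tag{6}
$$

In a boundary box, this follows by integrating along vertical lines. In a full cube, scale to $r=1$ and put $b(t)=\int\eta v\,dx$, where $\eta(x)$ is a fixed test function of integral $1$. The spatial Poincaré inequality bounds $v-b$. The identity $b'=\int(\eta F-J_\alpha D_\alpha\eta)\,dx$ bounds the oscillation of $b$.

## 3. Layered systems

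In this section $a=a(x^d)$ is measurable on $\mathbb R$ and satisfies (2). The constants in both lemmas depend only on $d,n,\nu$. Define $T=T(x^d)$ by

$$
T\xi=\big(\xi_1,\dots,\xi_{d-1},(a\xi)_d\big).
$$

By (2), $|(a^{dd})^{-1}|\le N$. Hence $T$ and $T^{-1}$ are bounded.

**Lemma 1.** *Let $P=Q_1$, or let $P=Q_1\cap\{x^d>-h\}$ with $0<h\le\frac14$. Suppose $w_t=\operatorname{div}(aDw)$ in $P$, and in the second case suppose $w=0$ on $\{x^d=-h\}$. Then $W=TDw$ is Lipschitz in $(t,x)$ on $P\cap Q_{1/2}$, with constant $N\|Dw\|_{L_2(P)}$. In the second case, $W_1,\dots,W_{d-1}$ vanish on $\{x^d=-h\}$.*

*Proof.* By Poincaré's inequality, after subtracting a constant in the first case, it suffices to treat $\|w\|_{L_2(P)}+\|Dw\|_{L_2(P)}\le1$.

Mollify $w$ in $z'$, backward in time. Then every $z'$-derivative of $w$ is a solution in $P\cap Q_{3/4}$ with the same boundary condition. The bounds below do not depend on the mollification, so the conclusions pass to the limit.

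Write $\psi\in X_p$ if the $z'$-derivatives of $\psi$ of each order $k\ge0$ are bounded in $L_p(P\cap Q_{1/2})$ by a constant $N(k)$. Multiplication by $a$, $T$ or $T^{-1}$ preserves $X_p$.

Let $\frac12\le\rho<\rho'\le\frac34$. Take a smooth cutoff $0\le\eta\le1$ that equals $1$ on $Q_\rho$ and vanishes near the parabolic boundary of $Q_{\rho'}$. Test the equation with $\eta^2w_t$, and then apply (5) to $w_t$ with $\zeta=\eta^2$. In the norm of $L_2(P\cap Q_{\rho'})$, this gives

$$
\|\eta w_t\|^2\le N\|Dw\|\,\|D(\eta^2w_t)\|\le N(\rho,\rho')\|Dw\|\,\|\eta w_t\|.
$$

Thus the gradient of a solution controls all its first $z'$-derivatives on a smaller cube. By (5), each of these controls its own gradient on a still smaller cube. Induction gives $w,Dw\in X_2$.

Next, we have

$$
D_dW_\beta=D_\beta D_dw\quad(\beta<d),\qquad D_dW_d=w_t-\sum_{\alpha<d}D_\alpha(aDw)_\alpha .
$$

These identities give the first implication below. The second follows from the Sobolev embeddings in $x^d$ and in $z'$.

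$$
w,Dw\in X_p\ \Rightarrow\ W,D_dW\in X_p;\qquad\quad \psi,D_d\psi\in X_2\ \Rightarrow\ \psi\in X_\infty .
$$

Together they give $w,W\in X_\infty$. Hence $Dw=T^{-1}W\in X_\infty$, and the first implication gives $D_dW\in X_\infty$. So all first derivatives of $W$ are bounded. Finally, for $\beta<d$, the function $W_\beta=D_\beta w$ satisfies the boundary condition. ∎

The next lemma passes from a flat boundary to a curved one. Put

$$
\kappa=0\ \text{ for an interior box},\qquad \kappa=\frac1{\log\big(1/(3h(r))\big)}\ \text{ for a boundary box }S_r .
$$

In the second case $h(r)\le\kappa\le4$, and $\kappa\to0$ as $r\to0$.

**Lemma 2.** *Let $v_t=\operatorname{div}(aDv+G)+F$ in a box $S_r$, with $v=0$ on $\partial\Omega$ in the boundary case. Put*
$$E=\kappa\|Dv\|_r+\|G\|_r+r\|F\|_r.$$
*There is an admissible $q\in(\mathbb R^n)^d$ such that*

$$
\|TDv-q\|_{\theta r}\le N\theta\|Dv\|_r+N\theta^{-m}E\qquad(0<\theta\le\tfrac12).
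$$

*Proof.* Translate and rescale so that $Q_r(z_0)$ becomes $Q_1$.

Consider first a boundary box. The rescaled boundary lies in $\{|x^d|\le h\}$, where $h=h(r)$. Extend $v,G,F$ by zero to $P=Q_1\cap\{x^d>-h\}$, and let $\|\cdot\|$ be the norm of $L_2(P)$. Define

$$
s=x^d+h,\qquad \chi=\max\{0,\ 1-\kappa\log^+(1/s)\}.
$$

The function $\chi$ is Lipschitz and vanishes for $x^d\le2h$. Both $|\chi'|$ and $1-\chi$ are at most $\kappa/s$. So Hardy's inequality gives

$$
\|\chi'\psi\|+\|(1-\chi)\psi\|\le4\kappa\|D\psi\|\qquad\text{whenever }\psi=0\text{ on }\{x^d=-h\}. \tag{7}
$$

In particular, (7) applies to $v$. We treat $(1-\chi)v$ and $\chi v$ in turn.

*The function $(1-\chi)v$ has small energy.* Take a smooth cutoff $\eta$ that equals $1$ on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. Apply (5) in the rescaled box with $\zeta=(1-\chi)\eta$. We have
$$|\zeta|+|\zeta_t|+|D\zeta|\le N(|\chi'|+1-\chi),$$
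so (7) bounds the right side of (5) by $NE^2$. Since also $\|\chi'v\|\le NE$, we get

$$
\|D((1-\chi)v)\|_{L_2(P\cap Q_{1/2})}\le NE. \tag{8}
$$

*The function $\chi v$ is almost a solution in $P$.* Because $\chi$ vanishes near and below the curved boundary, the equation
$$(\chi v)_t-\operatorname{div}(aD(\chi v))=\Lambda$$
holds in all of $P$, with

$$
\langle\Lambda,\psi\rangle=\int_P\Big[a^{\alpha d}(\chi'v)\cdot D_\alpha\psi-(aDv+G)_d\cdot(\chi'\psi)-\chi G\cdot D\psi+\chi F\cdot\psi\Big].
$$

Apply (7) to $v$ in the first term and to $\psi$ in the second. Use $\|\psi\|\le N\|D\psi\|$ in the last. This gives $|\langle\Lambda,\psi\rangle|\le NE\|D\psi\|$.

Let $y$ solve $y_t-\operatorname{div}(aDy)=\Lambda$ in $P$ with zero initial and boundary values. Then $\|Dy\|\le NE$, and $w=\chi v-y$ satisfies the hypotheses of Lemma 1. Since $v-w=(1-\chi)v+y$, (7) and (8) give

$$
\|Dv-Dw\|_{L_2(P\cap Q_{1/2})}\le NE,\qquad\|Dw\|\le\|Dv\|+NE. \tag{9}
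$$

For an interior box, the same construction with $P=Q_1$, $\chi\equiv1$ and $h=0$ gives (9).

In both cases, let $q$ be the value of $TDw$ at $t=0$, $x=-he_d$. By Lemma 1, $q$ is admissible. On $P\cap Q_\theta$, Lemma 1 and $h\le\kappa$ give

$$
|TDw-q|\le N(\theta+h)\|Dw\|\le N\theta\|Dv\|+NE .
$$

Combining this with the first bound in (9) proves the lemma. ∎

## 4. The iteration

From now on, $N$ has the dependence stated in the theorem. By linearity, assume

$$
|g|_{z',\delta/2,\delta;\mathcal D_1}+|f|_{0;\mathcal D_1}+\|u\|_{L_2(\mathcal D_1)}\le1.
$$

Write (1) as $u_t=\operatorname{div}J+F$, where

$$
J=ADu+Bu-g,\qquad F=\hat B^\alpha D_\alpha u+Cu-f.
$$

Then $U=J_d$. Put $V=(u,D_{x'}u,U)$. Solving the definition of $U$ for $D_du$ shows that
$$|Du|+|J|+|F|\le N(1+|V|).$$
Apply (5) with $a=A$ and $G=Bu-g$, and absorb the term $\zeta^2|Du||u|$ by Young's inequality. This gives

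$$
\|V\|_{L_2(\mathcal D_{1/2})}\le N. \tag{10}
$$

For a box $S_r$, define the excess and the size of $V$ by

$$
\Phi(r)=\min_{c,\,p\ \text{admissible}}\|V-(c,p)\|_r,\qquad M(r)=1+\|V\|_r .
$$

The minimizer $(c,p)$ is an orthogonal projection of $V$, and $c$ minimizes $\|u-c\|_r$ among admissible constants. Together with (6), this gives

$$
|(c,p)|\le\|V\|_r,\qquad\|u-c\|_r\le NrM(r). \tag{11}
$$

**Lemma 3.** *There are $\theta\in(0,\frac12]$ and $N_1\ge1$, with the same dependence as $N$, such that every box satisfies*

$$
\Phi(\theta r)\le\tfrac12\theta^\delta\big(\Phi(r)+N_1r^\delta M(r)\big).
$$

*Proof.* Let $(c,p)$ be the minimizer for $S_r$, and write $M=M(r)$.

*Freezing the coefficients.* Let $a(s),\bar B(s),\bar g(s)$ be the means of $A,B,g$ over the slice $S_r\cap\{x^d=s\}$. If the slice is empty, use the means over $S_r$. Then $a$ satisfies (2). On $S_r$, these functions of $x^d$ differ from $A,B,g$ by at most $Nr^\delta$. With $\gamma=\bar Bc-\bar g$, we have

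$$
J-aDu-\gamma=(A-a)Du+B(u-c)+(B-\bar B)c-(g-\bar g).
$$

By (11), it follows that

$$
\|J-aDu-\gamma\|_r\le Nr^\delta M. \tag{12}
$$

*Subtracting a profile.* Define
$$\xi(x^d)=T^{-1}(p_1,\dots,p_{d-1},p_d-\gamma_d).$$
Then $|\xi|\le NM$, and $\xi_\beta=p_\beta$ for $\beta<d$. The field $a\xi+\gamma$ depends only on $x^d$, and its last component is the constant $p_d$. It is therefore divergence free. Put

$$
\ell(x)=\sum_{\beta<d}p_\beta x^\beta+\int_{\phi(x')}^{x^d}\xi_d(s)\,ds,\qquad v=u-\ell,
$$

where $\phi$ is replaced by $0$ for an interior box.

In an interior box, $D\ell=\xi$. In a boundary box, $p_\beta=0$ for $\beta<d$, so $v=0$ on $\partial\Omega$. By (3), the function $x'\mapsto\int_0^{\phi(x')}\xi_d$ has Lipschitz constant at most $NMh(r)$ there. In both cases,

$$
|D\ell-\xi|\le Nr^\delta M\quad\text{a.e. in }S_r. \tag{13}
$$

Since $a\xi+\gamma$ is divergence free, $v_t=\operatorname{div}(aDv+G)+F$, where

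$$
G=J-aDv-(a\xi+\gamma)=(J-aDu-\gamma)+a(D\ell-\xi).
$$

Moreover, the components of $(D_{x'}u,U)-p-TDv$ are $D_\beta\ell-\xi_\beta$ for $\beta<d$, and $G_d$. Hence (12) and (13) give

$$
\|G\|_r+r\|F\|_r+\|(D_{x'}u,U)-p-TDv\|_r\le Nr^\delta M. \tag{14}
$$

In particular, $\|Dv\|_r\le N\Phi(r)+Nr^\delta M$.

*Improving the constant.* Take $q$ from Lemma 2. The constants $c$ and $p+q$ are admissible. By Lemma 2, (4), (11) and (14),

$$
\Phi(\theta r)\le\|V-(c,p+q)\|_{\theta r}\le N(\theta+\theta^{-m}\kappa)\,\Phi(r)+N\theta^{-m}r^\delta M,
$$

with $N$ independent of $\theta\in(0,\frac12]$.

Since $\delta<1$, we can fix $\theta$ with $N\theta\le\theta^\delta/4$. Then fix $r_*>0$ such that $N\theta^{-m}\kappa\le\theta^\delta/4$ whenever $r\le r_*$. This proves the lemma for $r\le r_*$. For $r>r_*$, it follows from $\Phi(\theta r)\le2\theta^{-m}M(r)$ after enlarging $N_1$. ∎

**Lemma 4.** *Put $Y(r)=\max\{r^{-\delta}\Phi(r),\,N_1M(r)\}$. If $S_\rho$ is a box, then $Y(r)\le NY(\rho)$ for $0<r\le\rho$.*

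*Proof.* Lemma 3 gives $(\theta r)^{-\delta}\Phi(\theta r)\le Y(r)$. If $(c,p)$ is the minimizer for $S_r$, then (4) and (11) give

$$
M(\theta r)\le1+|(c,p)|+\|V-(c,p)\|_{\theta r}\le M(r)+N\Phi(r).
$$

Therefore $Y(\theta r)\le(1+Nr^\delta)Y(r)$. The product $\prod_{j\ge0}(1+N\theta^{j\delta})$ converges and $\rho\le1$, so the claim holds for $r=\theta^j\rho$. The intermediate radii follow from (4). ∎

## 5. Proof of the theorem

Take $\varepsilon=R/18$, which depends only on $\Omega$. By (3), $|\phi(x')|\le|x'|/4$, so $\mathcal V_\varepsilon\subset\mathcal D_1$.

Fix $z_0=(t_0,x_0)\in\mathcal V_\varepsilon$. We claim that, for every $0<r\le R/3$, we have $|S_r(z_0)|\ge|Q_r|/8$, and there is a constant $k_r(z_0)=(c,p)$ with

$$
|k_r(z_0)|\le N,\qquad\|V-k_r(z_0)\|_r\le Nr^\delta,\qquad\|u-c\|_r\le Nr. \tag{15}
$$

Here the norms are taken over $S_r(z_0)$. By (11), bounds of this form hold on every box on which $Y\le N$.

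Put $\rho=x_0^d/2$. Since $x_0$ lies in the cone, all its coordinates are at most $2\rho$ in absolute value.

**Radii $\rho\le r\le R/3$.** By (10), $Y\le N$ on the boundary box $S_R(t_0,0)$. By Lemma 4, the same holds on $S_{3r}(t_0,0)$.

We have $Q_r(z_0)\subset Q_{3r}(t_0,0)$, and on this larger cube $|\phi|\le3r/4$. Thus

$$
Q_r(z_0)\cap\{x^d>3r/4\}\ \subset\ S_r(z_0)\ \subset\ S_{3r}(t_0,0). \tag{16}
$$

The first set has measure at least $|Q_r|/8$. So (15) is inherited from $S_{3r}(t_0,0)$.

**Radii $r<\rho$.** On $Q_\rho(z_0)$ we have $x^d>\rho$. By (16), this cube is an interior box. By (15) with $r=\rho$, it satisfies $Y(\rho)\le N$. Lemma 4 now gives (15) for all $r<\rho$, which proves the claim.

**Conclusion.** We finish with Campanato's telescoping argument. By (15),
$$|k_r(z_0)-k_{r'}(z_0)|\le Nr^\delta\qquad\text{for }r/2\le r'\le r.$$
Hence $k_r(z_0)$ has a limit $V^*(z_0)$ as $r\to0$, and

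$$
|V^*(z_0)|\le N,\qquad|k_r(z_0)-V^*(z_0)|\le Nr^\delta .
$$

By Lebesgue differentiation, $V^*=V$ almost everywhere in $\mathcal V_\varepsilon$.

Let $z_0,z_1\in\mathcal V_\varepsilon$ be distinct, with $t_1\le t_0$. Put $r=|t_0-t_1|^{1/2}+|x_0-x_1|$, so that $r\le R/6$. Then $S_r(z_1)\subset S_{2r}(z_0)$, and (15) gives $|k_r(z_1)-k_{2r}(z_0)|\le Nr^\delta$. Therefore

$$
|V^*(z_1)-V^*(z_0)|\le Nr^\delta .
$$

This gives the required bounds for $D_{x'}u$ and $U$. The same argument, using the last inequality in (15), gives exponent $1$ for the first component of $V^*$. Thus $|u|_{1/2,1;\mathcal V_\varepsilon}\le N$. ∎
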